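# A short proof of Gubkin's theorem on Krein systems with oscillating potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gubkin proved that, for a Krein system with a square-summable coefficient, three decay conditions are equivalent: one on the coefficient, one on the Fourier transform of the Szegő function, and one on the entropy. We give a short proof by showing that each condition expresses the decay of a single Jost solution. The only result used about Krein systems, beyond the existence of the spectral measure, is Krein's classical convergence theorem. The argument also gives the exact exponential rate in the continuous Nevai–Totik theorem.

## 1. Introduction

### The theorem

Let $a\in L^2(\mathbb R_+)$. The Krein system with coefficient $a$ is

$$
P'=i\lambda P-\bar aP_*,\qquad P_*'=-aP,\qquad P(0,\lambda)=P_*(0,\lambda)=1, \tag{1}
$$

where primes denote derivatives in $r\ge0$. Its spectral measure $\sigma=w\,dx+\sigma_s$ satisfies $\int(1+x^2)^{-1}d\sigma<\infty$, and the map

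$$
Th(x)=\frac1{\sqrt{2\pi}}\int_0^\infty h(s)P(s,x)\,ds
$$

extends from compactly supported $h$ to an isometry of $L^2(\mathbb R_+)$ into $L^2(\sigma)$.

The inverse Szegő function $\Pi$ is the outer function in $\mathbb C_+$ with $|\Pi|^{-2}=w$ a.e. on $\mathbb R$ and $\Pi(i)>0$. Put

$$
G(\lambda)=\frac{\Pi(\lambda)-\Pi(i)}{\lambda-i}.
$$

Let $\sigma_r$ be the spectral measure for the coefficient $a(r+\cdot)$, and let $w_r$ be its density. The entropy function is

$$
\mathcal K_a(r)=\log\left(\frac1\pi\int_{\mathbb R}\frac{d\sigma_r(x)}{1+x^2}\right)-\frac1\pi\int_{\mathbb R}\frac{\log w_r(x)}{1+x^2}\,dx .
$$

For $\alpha>1$, write $f(r)=\varepsilon_\alpha(r)$ if $f(r)=O(e^{-cr^\alpha})$ for some $c>0$. Write $f(r)=\varepsilon_1(r)$ if $f(r)=O(e^{-cr})$ for every $c>0$. Let $\mathcal F$ be the unitary Fourier transform, with $\mathcal F^{-1}h(x)=(2\pi)^{-1/2}\int h(t)e^{itx}dt$.

**Theorem** (Gubkin [G2, Theorem 1.1]). *Let $a\in L^2(\mathbb R_+)$ and $\alpha\ge1$. The following are equivalent.*

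- **(A)** *The improper integral $\int_0^\infty a$ converges, and $\int_r^\infty a=\varepsilon_\alpha(r)$.*
- **(B)** *The measure $\sigma$ is absolutely continuous, $G\in L^2(\mathbb R)$, $\operatorname{supp}\mathcal FG\subset\mathbb R_+$, and $\int_r^\infty|\mathcal FG|^2=\varepsilon_\alpha(r)$.*
- **(C)** $\mathcal K_a(r)=\varepsilon_\alpha(r)$.

*If $\alpha>1$ and $a\not\equiv0$, they are also equivalent to*

- **(D)** *$P(r,z_0)=\varepsilon_\alpha(r)$ for some $z_0\in\mathbb C_+$.*

### Previous work

The theorem is a continuous relative of the Nevai–Totik theorem [NT]. The only earlier proof known to me is Gubkin's, which has three main parts.

1. For (A)⇔(C), it uses the Szegő theorem for canonical systems of Bessonov and Denisov [BD1], together with a two-sided estimate for a determinant. That estimate is proved by expanding an ordered exponential, with separate calculations at orders four and six. Gubkin notes that it can also be derived from [BD2].
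2. For (B) with $\alpha=1$, it also uses his theorem on Dirac operators with exponentially decaying entropy [G1].
3. For (B) with $\alpha>1$, it finds a zero of the continuation of $\Pi$ and estimates a Christoffel function at the conjugate point.

### What is new

We solve the linear system

$$
u'=u+av,\qquad v'=\bar au,\qquad u\in L^2(\mathbb R_+),\quad v(\infty)=1, \tag{2}
$$

and prove two exact identities:

$$
G=i\sqrt{2\pi}\,Tu,\qquad \mathcal K_a(r)=\log\left(1+2\int_r^\infty|u|^2\right).
$$

Each of (A), (B), (C) then reduces to the decay of $u$. This replaces all three parts above. One argument covers every $\alpha\ge1$, and zeros of $\Pi$ enter only for (D). No result of [BD1], [BD2], [G1] or [G2] is used. Section 5 shows that the same estimates close a factor-of-two gap in [G1].

The first identity is the key new step. The second is a sum rule of the kind found in [BD1] and [DEY]; here it follows from the first by taking norms. Lemmas 1 and 2 are classical in substance, and we prove them for completeness. Testing against truncations of the Szegő function is a classical idea that also appears in [G1, G2]. The use of Hadamard's theorem for (D) is taken from [G2].

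## 2. Preliminaries

Besides textbook analysis, we use the following result, which says nothing about rates of decay. See [T] or [D, Section 8 and Theorem 11.1].

**Krein's theorem.** *If $a\in L^2(\mathbb R_+)$, then $\int|\log w|(1+x^2)^{-1}dx<\infty$. There is a real $\gamma$ such that, for every $\lambda\in\mathbb C_+$, we have $P(\cdot,\lambda)\in L^2(\mathbb R_+)$ and $P_*(r,\lambda)\to e^{i\gamma}\Pi(\lambda)$ as $r\to\infty$.*

**Conventions.** We replace $\Pi$ by $e^{i\gamma}\Pi$. On $\mathbb R$, the symbol $\Pi$ denotes the boundary function, *redefined to be zero on a Lebesgue null set carrying $\sigma_s$*. Neither convention affects (B). Put

$$
d\nu=\frac{d\sigma}{\pi(1+x^2)},\qquad \|f\|_{>r}=\|f\|_{L^2(r,\infty)},\qquad m=\|a\|_2 .
$$

The norms $\|\cdot\|_2$, $\|\cdot\|_\sigma$, $\|\cdot\|_\nu$ are those of $L^2(dx)$, $L^2(\sigma)$, $L^2(\nu)$. Constants $C$ may depend on $a$.

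The class $\varepsilon_\alpha$ is stable under sums, positive powers, bounded shifts, multiplication by $e^{Cr}$, and passage to tail sums or tail integrals. If $f,f'\in L^2(\mathbb R_+)$, then integrating $(|f|^2)'$ gives

$$
|f(r)|^2\le2\|f'\|_2\|f\|_{>r}. \tag{3}
$$

For such $f$, therefore, $f(r)\to0$, and $f(r)=\varepsilon_\alpha(r)$ if and only if $\|f\|_{>r}=\varepsilon_\alpha(r)$. In particular, Krein's theorem and (1) give $P(r,\lambda)\to0$ for $\lambda\in\mathbb C_+$.

Uniqueness for (1), and Grönwall's inequality applied to $|P|^2+|P_*|^2$, give

$$
P(r,\lambda)=e^{i\lambda r}\,\overline{P_*(r,\bar\lambda)},\qquad
|P|,\,|P_*|\le\sqrt2\,e^{m\sqrt r+r\max(0,-\operatorname{Im}\lambda)}. \tag{4}
$$

For real $x$ we get $|P(r,x)|=|P_*(r,x)|$. This common value is positive, because a nonzero solution of a linear system never vanishes.

The function $1/((\lambda+i)\Pi)$ is outer with boundary values in $L^2$, so it lies in $H^2(\mathbb C_+)$. Hence, for an entire $F$ bounded in $\mathbb C_+$, Cauchy's formula gives

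$$
\int F\,\overline\Pi\,d\nu=\frac1\pi\int\frac{F}{\Pi}\,\frac{dx}{1+x^2}=\frac{F(i)}{\Pi(i)}. \tag{5}
$$

Also $\|\Pi\|_\nu=1$, since $|\Pi|^2d\sigma=dx$.

**Lemma 1.** *The map $T$ sends $L^2(0,r)$ onto $\mathcal F^{-1}L^2(0,r)$. If $h\in L^2$ is supported in $[n,n+1]$, where $n\ge0$, then*

$$
\|Th\|_2\le Ce^{m\sqrt n}\|h\|_2,\qquad \|\mathcal F^{-1}h\|_\sigma\le C\|h\|_2 .
$$

*Proof.* For real $x$, the function $q=P_*-1$ satisfies

$$
q(s,x)=-\int_0^sa(t)e^{itx}dt-\int_0^sa(t)e^{itx}\,\overline{q(t,x)}\,dt .
$$

Take norms in $L^2(-N,N)$, apply Plancherel's theorem and Grönwall's inequality, and let $N\to\infty$. This gives $\|q(s,\cdot)\|_2\le\sqrt{2\pi}\,me^{m\sqrt s}$.

Since $|P(s,x)-e^{isx}|=|q(s,x)|$, the Paley–Wiener theorem and (4) yield

$$
P(s,x)=e^{isx}+\int_0^s\Gamma(s,t)e^{itx}dt,\qquad \|\Gamma(s,\cdot)\|_2\le me^{m\sqrt s}.
$$

Thus $T=\mathcal F^{-1}(I+V)$ on $L^2(0,r)$, where $Vh(t)=\int_t^r\Gamma(s,t)h(s)\,ds$. The first inequality follows. As $V$ is a Volterra operator with a square-integrable kernel, $I+V$ is invertible. This proves the claim about the range.

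Translating $h$ does not change $|\mathcal F^{-1}h|$, so for the second inequality we may assume $n=0$. Then $\|\mathcal F^{-1}h\|_\sigma=\|(I+V)^{-1}h\|_2\le C\|h\|_2$, with $V$ acting on $L^2(0,1)$. ∎

The next lemma is Szegő's mean convergence argument; compare [S, Section 2.4].

**Lemma 2.** *As $r\to\infty$, $P_*(r,\cdot)\to\Pi$ in $L^2(\nu)$.*

*Proof.* Differentiation in $r$ verifies the Christoffel–Darboux formula

$$
F_r(\lambda):=P_*(r,\lambda)\overline{P_*(r,i)}-P(r,\lambda)\overline{P(r,i)}
=(1-i\lambda)\int_0^rP(s,\lambda)\overline{P(s,i)}\,ds .
$$

Since $T$ is an isometry, $\|F_r\|_\nu^2=2\int_0^r|P(s,i)|^2ds=F_r(i)$. Therefore, by (5),

$$
\big\|F_r-\overline{\Pi(i)}\,\Pi\big\|_\nu^2=F_r(i)-2F_r(i)+|\Pi(i)|^2\longrightarrow0 .
$$

Finally, $F_r/P_*(r,\cdot)\to\overline{\Pi(i)}\ne0$ uniformly on $\mathbb R$, because $|P|=|P_*|$ there and $P(r,i)\to0$. ∎

## 3. The Jost solution

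For $f\in L^2(\mathbb R_+)$ put $Rf(r)=\int_0^\infty e^{-t}f(r+t)\,dt$. Then

$$
(Rf)'=Rf-f,\qquad \|Rf\|_{>r}\le\|f\|_{>r}.
$$

Let $b=Ra$.

**Lemma 3.** *Problem (2) has a solution. It satisfies $u'\in L^2(\mathbb R_+)$, $u(\infty)=0$, and*

$$
\|u+b\|_{>r}\le\tfrac12\|u\|_{>r}\quad\text{for all large }r. \tag{6}
$$

*Proof.* Choose $r_0$ with $\|a\|_{>r_0}^2\le\frac12$, and define $Lh=R\big(a\int_\cdot^\infty\bar ah\big)$. By Cauchy–Schwarz, for $r\ge r_0$,

$$
\|Lh\|_{>r}\le\|a\|_{>r}^2\|h\|_{>r}\le\tfrac12\|h\|_{>r}.
$$

So the equation $u=-b+Lu$ has a solution in $L^2(r_0,\infty)$, and (6) holds.

Put $v(r)=1-\int_r^\infty\bar au$. Then $u=-R(av)$, so $(u,v)$ solves the differential equations in (2) on $[r_0,\infty)$. Extend this solution to $\mathbb R_+$. Since $v$ is bounded, $u'=u+av\in L^2$, and (3) gives $u(\infty)=0$. ∎

Set

$$
U(r)=\|u\|_{>r},\qquad E(r,\lambda)=u(r)P(r,\lambda)+v(r)P_*(r,\lambda).
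$$

Since $(u,v)\to(0,1)$, we have $E/P_*\to1$ uniformly on $\mathbb R$. By Lemma 2 and Krein's theorem,

$$
E(r,\cdot)\to\Pi\quad\text{in }L^2(\nu)\text{ and pointwise in }\mathbb C_+. \tag{7}
$$

**Proposition.** *For every $a\in L^2(\mathbb R_+)$,*

$$
G=i\sqrt{2\pi}\,Tu\quad\text{in }L^2(\sigma), \tag{8}
$$

$$
\mathcal K_a(r)=\log\big(1+2U(r)^2\big),\qquad r\ge0. \tag{9}
$$

*Proof.* By (1) and (2),

$$
E'=(u'+i\lambda u-av)P+(v'-\bar au)P_*=i(\lambda-i)\,uP .
$$

In particular $E(r,i)$ is constant in $r$, so it equals $\Pi(i)$. Also $E(0,\lambda)=u(0)+v(0)$ does not depend on $\lambda$. Hence

$$
E(r,\lambda)=\Pi(i)+i(\lambda-i)\int_0^ru(s)P(s,\lambda)\,ds . \tag{10}
$$

Subtract $\Pi(i)$, divide by $\lambda-i$, and let $r\to\infty$ in $L^2(\sigma)$ using (7). This proves (8).

Now take norms in (8) and apply (5) with $F=1$:

$$
2U(0)^2=\|\Pi-\Pi(i)\|_\nu^2=1-2+|\Pi(i)|^2\nu(\mathbb R)=e^{\mathcal K_a(0)}-1 .
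$$

The last equality uses $\log|\Pi(i)|^2=-\frac1\pi\int\frac{\log w}{1+x^2}dx$. This proves (9) for $r=0$. The argument applies to any solution of (2), and the shifted pair $(u,v)(r+\cdot)$ solves (2) for the coefficient $a(r+\cdot)$. So (9) holds for every $r$. ∎

## 4. Proof of the theorem

By (9), condition (C) is equivalent to

$$
U(r)=\varepsilon_\alpha(r). \tag{U}
$$

### (A) ⇔ (U)

By (6), $U(r)$ and $\|b\|_{>r}$ are comparable for large $r$. Since $b'=b-a\in L^2$, inequality (3) shows that (U) is equivalent to $b(r)=\varepsilon_\alpha(r)$.

If $b=\varepsilon_\alpha$, integrating $a=b-b'$ shows that the integral of $a$ converges and

$$
\int_r^\infty a=b(r)+\int_r^\infty b=\varepsilon_\alpha(r).
$$

Conversely, if $A(r)=\int_r^\infty a$ is $\varepsilon_\alpha$, integration by parts gives $b=A-RA=\varepsilon_\alpha$.

### (U) ⇒ (B)

We need only the weaker assumption $\sum_ne^{m\sqrt n}U(n)<\infty$ to prove absolute continuity and estimate (11) below. This assumption implies $u\in L^1$.

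Fix $x\in\mathbb R$. For large $r$ we have $|E(r,x)|\ge\frac12|P(r,x)|>0$, and so

$$
|E'/E|\le2|x-i|\,|u|\in L^1 .
$$

Thus $E(r,x)$ has a finite nonzero limit for *every* real $x$. By (7), a subsequence tends to zero $\sigma_s$-almost everywhere. Hence $\sigma_s=0$.

By (8), $G=i\sqrt{2\pi}\sum_{n\ge0}T(u\mathbf 1_{[n,n+1]})$ in $L^2(\sigma)$. By Lemma 1 this series converges absolutely in $L^2(dx)$. The two sums agree because $w>0$ a.e. The Fourier transform of the $n$th term is supported in $[0,n+1]$. Therefore $G\in L^2(\mathbb R)$, $\operatorname{supp}\mathcal FG\subset\mathbb R_+$, and for every integer $N\ge0$,

$$
\|\mathcal FG\|_{>N}\le C\sum_{n\ge N}e^{m\sqrt n}\,U(n). \tag{11}
$$

Under (U), the right side is $\varepsilon_\alpha(N)$.

### (B) ⇒ (U)

Put $\varphi=\mathcal FG$ and $G_n=\mathcal F^{-1}(\varphi\mathbf 1_{[n,n+1]})$. Since $\varphi\in L^1$, we have $G=\sum_nG_n$ almost everywhere. This also holds $\sigma$-almost everywhere, because $\sigma$ is absolutely continuous.

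By Lemma 1, $\sum_{n<N}G_n=Th$ for some $h$ supported in $[0,N]$. Using (8) and Lemma 1 again,

$$
\sqrt{2\pi}\,U(N)\le\big\|i\sqrt{2\pi}\,u-h\big\|_2
=\Big\|\sum_{n\ge N}G_n\Big\|_\sigma
\le C\sum_{n\ge N}\|\varphi\|_{>n}. \tag{12}
$$

Under (B), the right side is $\varepsilon_\alpha(N)$. Thus (A), (B) and (C) are equivalent for all $\alpha\ge1$.

### (D) ⇒ (A)

Write $p=P(\cdot,z_0)$, $p_*=P_*(\cdot,z_0)$ and $\kappa=\Pi(z_0)\ne0$. By (1) and Cauchy–Schwarz,

$$
p_*(r)-\kappa=\int_r^\infty ap=\varepsilon_\alpha(r).
$$

The first equation in (1) reads $\kappa\bar a=-p'+iz_0p-\bar a(p_*-\kappa)$. Integrating it shows that the integral of $a$ converges and

$$
\kappa\int_r^\infty\bar a=p(r)+\int_r^\infty\big(iz_0p-\bar a(p_*-\kappa)\big)=\varepsilon_\alpha(r).
$$

This implication holds for $\alpha=1$ as well.

### (U) ⇒ (D), when $\alpha>1$ and $a\not\equiv0$

By (3), $u=\varepsilon_\alpha$. Hence also $1-v(r)=\int_r^\infty\bar au=\varepsilon_\alpha(r)$. By (4), the function

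$$
E_\infty(\lambda)=\Pi(i)+i(\lambda-i)\int_0^\infty u(s)P(s,\lambda)\,ds
$$

is entire. It has finite order, by Young's inequality $ts\le\frac c2s^\alpha+Ct^{\alpha/(\alpha-1)}$. By (10) and (4), for each fixed $\lambda\in\mathbb C$,

$$
P_*(r,\lambda)=E-uP+(1-v)P_*=E_\infty(\lambda)+\varepsilon_\alpha(r). \tag{13}
$$

In $\mathbb C_+$ we have $E_\infty=\Pi\ne0$. The proof of (U)⇒(B) showed that $E_\infty$ has no real zeros and that $\sigma_s=0$.

Suppose $E_\infty$ has no zeros at all. By Hadamard's theorem, $E_\infty=e^Q$ for a polynomial $Q$. Then $\log w=-2\operatorname{Re}Q$ is a polynomial on $\mathbb R$ that is integrable against $(1+x^2)^{-1}dx$, so it is constant. Hence $\Pi$ is constant and $G=0$ in $L^2(\sigma)$. Now (8) gives $u=0$, and (2) gives $v=1$ and $a=0$, a contradiction.

So $E_\infty(\bar z_0)=0$ for some $z_0\in\mathbb C_+$. By (4) and (13),

$$
P(r,z_0)=e^{iz_0r}\,\overline{P_*(r,\bar z_0)}=\varepsilon_\alpha(r).
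$$

The theorem is proved. ∎

## 5. A by-product: the exact exponential rate

Put

$$
\Delta_{\mathcal K}=\sup\{\delta\ge0:\ \mathcal K_a(r)=O(e^{-\delta r})\}.
$$

Let $\Delta_\Pi$ be the supremum of those $\delta>0$ for which $G$ extends to a function in the Hardy space $H^2(\{\operatorname{Im}\lambda>-\delta\})$. Set $\Delta_\Pi=0$ if there is no such $\delta$ or if $\sigma_s\ne0$.

Gubkin [G1, Theorem 3 of the arXiv version] proved $4\Delta_\Pi\le\Delta_E\le8\Delta_\Pi$. Here $\Delta_E$ is the decay rate of the entropy in the Dirac variable $r/2$, and it equals $2\Delta_{\mathcal K}$ by [BD1]. In our notation his result is $2\Delta_\Pi\le\Delta_{\mathcal K}\le4\Delta_\Pi$. The lower bound is in fact always attained.

**Corollary.** *For every $a\in L^2(\mathbb R_+)$, we have $\Delta_{\mathcal K}=2\Delta_\Pi$.*

*Proof.* Let $\delta>0$. By (9), $\mathcal K_a(r)=O(e^{-2\delta r})$ if and only if $U(r)=O(e^{-\delta r})$.

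If this holds, the proof of (11) gives $\sigma_s=0$ and $e^{\delta't}\mathcal FG\in L^2(\mathbb R_+)$ for every $\delta'<\delta$. By the Paley–Wiener theorem, $\Delta_\Pi\ge\delta$.

Conversely, if $\delta<\Delta_\Pi$, then $\sigma_s=0$ and $e^{\delta t}\mathcal FG\in L^2(\mathbb R_+)$. The proof of (12) applies and gives $U(r)=O(e^{-\delta r})$. ∎

## References

[BD1] R. Bessonov, S. Denisov, *De Branges canonical systems with finite logarithmic integral*, Anal. PDE 14 (2021); arXiv:1903.05622.

[BD2] R. Bessonov, S. Denisov, *Sobolev norms of $L^2$-solutions to NLS*, arXiv:2211.07051.

[DEY] D. Damanik, B. Eichinger, P. Yuditskii, *Szegő's theorem for canonical systems: the Arov gauge and a sum rule*, J. Spectr. Theory 11 (2021), 1255–1277.

[D] S. Denisov, *Continuous analogs of polynomials orthogonal on the unit circle and Krein systems*, Int. Math. Res. Surv. (2006); arXiv:0908.4049.

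[G1] P. Gubkin, *Dirac operators with exponentially decaying entropy*, arXiv:2211.09193.

[G2] P. Gubkin, *Krein systems with oscillating potentials*, arXiv:2409.08614.

[NT] P. Nevai, V. Totik, *Orthogonal polynomials and their zeros*, Acta Sci. Math. (Szeged) 53 (1989), 99–104.

[S] B. Simon, *Orthogonal Polynomials on the Unit Circle, Part 1*, American Mathematical Society, 2005.

[T] A. Teplyaev, *A note on the theorems of M. G. Krein and L. A. Sakhnovich on continuous analogs of orthogonal polynomials on the circle*, J. Funct. Anal. 226 (2005), 257–280.
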